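\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label=(\alph*)}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\GZip}{G\text{-}\mathtt{Zip}^{\mu}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
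\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\fp}{\mathbf{F}_p}
\newcommand{\ql}{\mathbf{Q}_{\ell}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bru}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\iw}{{}^{I}W}
\newcommand{\ab}{\mathsf{ab}}

\title[Complete families of $G$-Zips of every type]{Complete families of $G$-Zips of every type: Algebraic period spaces via split Hodge filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, every connected, reductive $\fp$-group $G$ and every cocharacter $\mu$, we construct a smooth proper stack with finite diagonal which maps smoothly onto the stack of $G$-Zips of type $\mu$. It classifies $G$-Zips with a splitting of the Hodge filtration, and it has the dimension of the flag variety of $\mu$. We determine its ample cone. When $p$ is at least the Coxeter number, we obtain smooth projective varieties whose Zip period maps are faithfully flat, and smooth if $\mu$ is regular. Their complex counterparts, the Griffiths--Schmid manifolds, are in general not algebraic. In the opposite direction, if $\mu$ is defined over $\fp$ and a faithfully flat Zip period map comes from an $F$-crystal, then $\mu$ is minuscule. We give applications to Ogus' Principle and to closures of Ekedahl--Oort strata.
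\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{$G$-Zip Geometricity} program of Goldring and Koskivirta \cite{GK18,GK19} studies a variety $X$ in characteristic $p$ through a morphism $\zeta$ from $X$ to a stack of $G$-Zips. Its results typically assume that $X$ is proper, that $\zeta$ is smooth and surjective, or both. They are stated for a general reductive group $G$ and a general cocharacter $\mu$, whereas the standard examples are Shimura varieties, for which $\mu$ is minuscule. Goldring and Reppen \cite{GR}, for instance, formulate Ogus' Principle on the vanishing order of the Hasse invariant for all $(G,\mu)$. They point out that it makes sense where no family is known, and their one counterexample lies outside the Shimura setting.

This paper constructs the missing spaces, and identifies what separates them from Shimura varieties.
\begin{enumerate}
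\item Every stack of $G$-Zips is smoothly covered by a canonical smooth proper stack with finite diagonal.
\item This stack is projective unless $p$ is small. It is then covered by a smooth projective variety in which every zip stratum is nonempty, smooth and of the expected dimension.
\item If $\mu$ is defined over $\fp$ and is not minuscule, then no such family of zips lifts to an $F$-crystal.
\end{enumerate}

\subsection{The existence problem in \texorpdfstring{$G$}{G}-Zip Geometricity}
Let $k$ be an algebraic closure of $\fp$. Fix a connected, reductive $\fp$-group $G$ and a cocharacter $\mu$ of $G_k$. Write $L$ for the centralizer of $\mu$, $P$ for the parabolic of non-positive $\mu$-weights, and $d=\dim G/P$. The stack $\GZip$ of Moonen--Wedhorn and Pink--Wedhorn--Ziegler \cite{MW,PWZ11,PWZ15} has finitely many points. They are indexed by a set $\iw$ of Weyl group elements, and the point $w$ has codimension $d-l(w)$. Following \cite{GR}, a morphism $\zeta\colon X\to\GZip$ is called a \emph{Zip period map}. Its fibers $X_w$ are the zip strata, or Ekedahl--Oort strata, of $X$.

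The guiding question of the program \cite[Question A]{GK18} asks how much of the geometry of $X$ is controlled by a smooth surjective $\zeta$. A prior question is:

\begin{question}\label{q-exist}
For which $(G,\mu)$ is there a smooth proper $X$ with a smooth surjective Zip period map?
\end{question}

\subsubsection{Shimura varieties}
At a prime of good reduction, the special fiber of a Shimura variety has dimension $d$ and carries a smooth Zip period map. This is due to Zhang \cite{Zha} in Hodge type and to Shen--Zhang \cite{SZ} in abelian type. See Madapusi--Youcis \cite{MY} for the exceptional types at large primes. Compact Shimura varieties therefore provide examples, always with $\mu$ minuscule. We know of no earlier construction for general $\mu$.

\subsubsection{Griffiths--Schmid manifolds}
Over $\mathbf C$, a Hodge cocharacter which is not minuscule still defines a flag domain $D$ of dimension $d$, and $D$ has compact quotients $\Gamma\backslash D$. Griffiths, Robles and Toledo \cite{GRT} proved that these are not algebraic when $D$ is non-classical. Finding algebraic structure attached to them is the theme called \emph{Griffiths--Schmid Algebraicity} in \cite{GK18,GK19}. Since zips are the mod $p$ analogue of Hodge structures, the theorem of \cite{GRT} suggests that \ref{q-exist} should rarely have a positive answer. We prove the opposite.

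\subsection{A proper stack for every cocharacter}

\subsubsection{Split $G$-Zips}\label{sec-split}
A \emph{split $G$-Zip} is a $G$-Zip $(I,I_P,I_Q,\iota)$ together with an $L$-torsor $I_L\subset I_P$. For $G=\GL(n)$, it is an $F$-Zip together with a splitting of its Hodge filtration. Let $\Y=\Y(G,\mu)$ be the stack of split $G$-Zips of type $\mu$. Let $\pi\colon\Y\to\GZip$ be the forgetful map.

\begin{theorem}\label{th-main}
Let $p$, $G$ and $\mu$ be arbitrary.
\begin{enumerate}
\item The stack $\Y$ is smooth, connected and proper of dimension $d$, with finite diagonal. The Zip period map $\pi$ is smooth and surjective.
\item There is a complete normal variety $X$ of dimension $d$ with an open, surjective Zip period map, such that $X_w$ has pure dimension $l(w)$ for all $w\in\iw$.
\end{enumerate}
\end{theorem}

For $G=\SL(2)$ and $\mu\neq0$, the stack $\Y$ is the weighted projective line $\PP(p-1,p+1)$. Its first coordinate is the Hasse invariant.

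\subsubsection{Projectivity}
Let $W$ be the Weyl group, and let $p\sigma$ be the action of Frobenius on the cocharacters of a maximal torus. Let $R_V$ be the set of roots $\sigma\gamma$ with $\langle\gamma,\mu\rangle>0$. Each $\lambda\in X^*(L)$ gives an automorphic line bundle $\omega(\lambda)$, see \ref{sec-bundles}. A line bundle on $\Y$ is called ample if a positive power of it is the pullback of an ample line bundle on the coarse space. We call $\Y$ projective if it has an ample line bundle.

Following \cite{GK19,Gol}, $\mu$ is \emph{orbitally $p$-close} if $|\langle\gamma',\mu\rangle|\le(p-1)\langle\gamma,\mu\rangle$ whenever $\gamma,\gamma'$ are roots in the same $W\rtimes\langle\sigma\rangle$-orbit and $\langle\gamma,\mu\rangle>0$. Minuscule cocharacters satisfy this for all $p$. Let $\mathsf h$ be the largest Coxeter number of a simple factor of $G_k$.

\begin{theorem}\label{th-proj}\
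\begin{enumerate}
\item\label{item-ample} The line bundle $\omega(\lambda)$ is ample on $\Y$ if and only if
\begin{equation}\label{eq-ample}
\big\langle\lambda,(p\sigma-w)^{-1}\beta^\vee\big\rangle>0\qquad\text{for all }w\in W\text{ and }\beta\in R_V.
\end{equation}
The stack $\Y$ is projective if and only if some $\lambda\in X^*(L)$ satisfies \eqref{eq-ample}.
\item\label{item-close} If $\mu$ is orbitally $p$-close, or if $p\ge\mathsf h$, then $\Y$ is projective.
\item\label{item-nonproj} If $G=\GL(n)$, $\mu$ is regular and $p\le n-2$, then $\Y$ is not projective.
\end{enumerate}
\end{theorem}

Since $\mathsf h=n$ for $\GL(n)$, the bound in \ref{item-close} is nearly optimal. Inequalities of the shape \eqref{eq-ample} also govern the strata Hasse invariants of \cite{GK19}. Orbital $p$-closeness is the hypothesis under which Goldring \cite{Gol} shows that the Griffiths bundle is nef.

\subsection{Projective varieties and Ogus' Principle}
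Let $\Bru=[P\backslash G/Q]$ be the Bruhat stack (\ref{sec-zips}). It receives a smooth morphism from $\GZip$.

\begin{theorem}\label{th-var}
Assume that $\Y$ is projective, for example that $p\ge\mathsf h$. There is a smooth, connected, projective variety $X$ of dimension $d$, finite and flat over $\Y$, whose Zip period map $\zeta$ has the following properties.
\begin{enumerate}
\item\label{item-flat} It is faithfully flat. Every scheme-theoretic stratum $X_w$ is smooth of dimension $l(w)$.
\item\label{item-bruhat} The composite $X\to\Bru$ is smooth.
\item\label{item-regular} If $\mu$ is regular, then $\zeta$ is smooth.
\end{enumerate}
\end{theorem}

Regular cocharacters correspond to the manifolds $\Gamma\backslash G(\mathbf R)/T$ with $T$ a compact Cartan subgroup.

Let $r$ be an $\fp$-representation of $G$ whose highest $\mu$-weight has multiplicity one, and assume that its Hasse invariant $\Ha(G,\mu,r)$ is nonzero. Ogus' Principle \cite[\S1.2]{GR} is the assertion that the vanishing order of the Hasse invariant equals the conjugate line position at every point.

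\begin{corollary}\label{cor-ogus}
For $(X,\zeta)$ as in \ref{th-var}, Ogus' Principle holds for $(X,\zeta,r)$ if and only if it holds for $(G,\mu,r)$. In particular, the failure found in \cite[\S6.4]{GR} for $\mathrm{Sp}(2n)$, $n\ge2$, occurs on a smooth projective variety of dimension $2n-1$ in every characteristic $p$.
\end{corollary}

\begin{remark}
Question \ref{q-exist} is thus settled for all $(G,\mu,p)$ among stacks with finite diagonal. Among varieties it is settled for $\mu$ regular and $p\ge\mathsf h$. For other $\mu$ the automorphism groups of $\Y$ can be non-reduced, and we do not know in general whether a variety with \emph{smooth} $\zeta$ exists. We do not construct Hecke correspondences.
\end{remark}

\subsection{Closures of Ekedahl--Oort strata}
The strata of $\Y$ have the cohomology of affine spaces. This yields inequalities for the closure order on $\iw$, which is also the closure order of the Ekedahl--Oort strata of a Shimura variety.

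\begin{corollary}\label{cor-heavy}
Let $w\in\iw$. Let $b_i$ be the number of zip strata of length $i$ in the closure of the stratum $w$. Then $b_i\le b_j$ whenever $i\le j\le l(w)-i$.
\end{corollary}

\subsection{\texorpdfstring{$F$}{F}-Zips which do not lift to \texorpdfstring{$F$}{F}-crystals}
Goldring and Reppen \cite[\S1.7]{GR} contrast their de Rham methods with the crystalline methods of Ogus. For the existence problem, the two theories give different answers.

Call a Zip period map \emph{crystalline} if it is the reduction of an $F$-crystal with tensors defining $G$. The precise definition is in \ref{sec-crystalline}. Let $\g_1$ be the $\mu$-weight one subspace of $\g=\Lie G_k$. Let $\ab(G,\mu)$ be the largest dimension of a subspace of $\g_1$ on which the bracket vanishes.

\begin{theorem}\label{th-crys}
Assume that the conjugacy class of $\mu$ is defined over $\fp$. Let $X$ be a smooth connected $k$-variety. Let $\zeta\colon X\to\GZip$ be a crystalline Zip period map which meets the open stratum.
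\begin{enumerate}
\item\label{item-chain} Let $x_0,\dots,x_m$ be points of the scheme $X$ such that $x_{i+1}\in\overline{\{x_i\}}$ and $\zeta(x_{i+1})\ne\zeta(x_i)$ for all $i$. Then $m\le\ab(G,\mu)$.
\item\label{item-minuscule} If $\zeta$ is open and surjective, for example faithfully flat, then $\mu$ is minuscule.
\end{enumerate}
\end{theorem}

Hodge-type Shimura varieties attain the bound in \ref{item-chain}. For $\GSp(4)$ with Hodge numbers $(1,1,1,1)$, one has $d=4$ and $\ab(G,\mu)=1$. So a family of zips of this type can degenerate four times in succession, while a generically ordinary crystal can degenerate only once.

Over $\mathbf C$, abelian subspaces of $\g_1$ bound the rank of a period map \cite{CKT}. In characteristic $p$ a bound on the differential is not enough, because a flat map can have differential zero. The closest earlier result known to us is the bound of Drinfeld--Kedlaya \cite{DK} on the gaps between generic Newton slopes.

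\subsection{Approaches}
\subsubsection{Properness}
We write $\Y$ as a two-sided quotient of $G$. It is separated because Frobenius expands non-archimedean norms. Compactness then follows by comparing cohomological dimensions. This step adapts Kobayashi's cocompactness criterion for Clifford--Klein forms \cite{Kob}.

\subsubsection{Projectivity}
For regular $\mu$, the stack $\Y$ is the quotient of the basic affine space by a twisted torus action. Complex quotients of this kind include the weighted flag varieties \cite{CR} and Eschenburg's biquotient of $\mathrm{SU}(3)$, see \cite{GKZ}. Hashimoto, Ishida and Kasuya \cite{HIK} treat the $\SL(3)$ case by geometric invariant theory, which is also our tool. Theorem \ref{th-var} uses the slicing method of Kresch--Vistoli \cite{KV}. Corollary \ref{cor-heavy} uses the argument of Bj\"orner--Ekedahl \cite{BE} for Bruhat intervals.

\subsubsection{The crystalline obstruction}
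We estimate in two ways how far a crystal descends along purely inseparable maps. Griffiths transversality forces it to descend in many directions, and each degeneration forbids one direction. The local ingredients are variants of Berthelot's Frobenius descent \cite{Ber}, of the $p$-curvature formula of Katz and Ogus \cite{Katz,Ogus}, and of Deligne's canonical coordinates \cite{Del}. Xia \cite{Xia} uses descent of this kind for $p$-divisible groups over curves. We prove the versions that we need.

\subsection{Outline}
\S\ref{sec-background} fixes notation. \S\ref{sec-proper} proves \ref{th-main}. \S\ref{sec-projective} proves \ref{th-proj} and deduces \ref{th-var}, \ref{cor-ogus} and \ref{cor-heavy}. \S\ref{sec-crystals} proves \ref{th-crys} and depends only on \S\ref{sec-background}.

\section{Notation and background}\label{sec-background}

\subsection{Groups and root data}
We also write $G$ for $G_k$, and $\varphi$ for its Frobenius $k$-endomorphism. Fix a Borel pair $(B,T)$ over $\fp$. After conjugating $\mu$, assume that $\mu\in X_*(T)$ and $B\subset P$. Let $P^+$ be the parabolic opposite to $P$ with Levi subgroup $L$. Put
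\[
Q=\varphi(P^+),\qquad M=\varphi(L),\qquad U=R_u(P),\qquad V=R_u(Q).
\]
Then $\dim U=\dim V=d$ and $\dim G=\dim L+2d$.

For $\nu\in X_*(T)$ one has $\varphi\circ\nu=p\sigma\nu$, where $\sigma$ is an automorphism of finite order of the based root datum. The roots of $V$ are the elements of $R_V$. Fix a positive definite integral form $(\,,)$ on $X_*(T)$ invariant under $W$ and $\sigma$. Since $p\sigma$ multiplies lengths by $p$, the operator $p\sigma-w$ is invertible on $X_*(T)_{\mathbf Q}$ for all $w\in W$. We call $\mu$ minuscule if $|\langle\gamma,\mu\rangle|\le1$ for all roots $\gamma$, and regular if $L=T$.

Cohomology has coefficients in $\ql$, for a prime $\ell\neq p$.

\subsection{\texorpdfstring{$G$}{G}-Zips}
\subsubsection{Quotient stacks}\label{sec-zips}
A bar denotes the Levi component of an element of $P$ or $Q$. Let $G\times G$ act on $G$ by $(a,b)\cdot g=agb^{-1}$, and put
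\[
E=\{(a,b)\in P\times Q:\varphi(\bar a)=\bar b\},\qquad H=E\cap(L\times Q)\cong L\ltimes V.
\]
By \cite{PWZ15}, $\GZip\cong[E\backslash G]$, and the torsor $I_P$ is induced by the surjection $E\to P$. Hence
\begin{equation}\label{eq-quotient}
\Y\cong[H\backslash G]\cong[L\backslash(G/V)],\qquad a\cdot gV=ag\varphi(a)^{-1}V .
\end{equation}
So $\Y$ is smooth and connected of dimension $d$. The map $\pi$ is a smooth surjection with fibers $E/H\cong U\cong\Aff^d$. The Bruhat stack is $\Bru=[(P\times Q)\backslash G]$.

\subsubsection{Stratification}\label{sec-strata}
Let $I$ be the type of $P$, and let $\iw$ be the set of minimal representatives of $W_I\backslash W$. We use the following results of \cite[\S\S5--8]{PWZ11}. The $E$-orbits $G_w$ are indexed by $w\in\iw$. Each meets $N_G(T)$, and $\dim G_w=\dim P+l(w)$. The reduced identity component of each stabilizer is unipotent. The closure order depends only on the Coxeter system of $W$, on $I$ and on $\sigma$. It contains the Bruhat order of $\iw$, so it has a chain of length $d$.

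Suppose that the class of $\mu$ is defined over $\fp$. Then $\sigma\mu=\mu$ and $Q=P^+$. The stabilizer of $1\in G$ in $E$ is the constant group scheme $L(\fp)$, so the orbit of $1$ is the open one. Hence a $G$-Zip over a field which lies in the open stratum becomes isomorphic, after a finite separable extension, to the \emph{standard} one given by $1\in G$.

\subsubsection{Line bundles}\label{sec-bundles}
For $\lambda\in X^*(L)$, let $\omega(\lambda)$ be the line bundle on $\Y$ associated to the character $-\lambda$. Its sections are the functions $f$ on $G/V$ with $f(a\cdot x)=\lambda(a)^{-1}f(x)$ for $a\in L$. Every line bundle on $\Y$ has a positive power of this form. Indeed, $\mathrm{Pic}(G)$ is finite, and by Rosenlicht's lemma the $H$-linearizations of $\mathcal O_G$ are given by $X^*(H)=X^*(L)$.

\section{Properness of the stack of split \texorpdfstring{$G$}{G}-Zips}\label{sec-proper}

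\subsection{Separatedness}

\begin{proposition}\label{prop-sep}
The map $H\times G\to G\times G$, $(h,g)\mapsto(h\cdot g,g)$, is finite. Equivalently, $\Y$ has finite diagonal.
\end{proposition}

\begin{proof}
The map is affine, so it suffices to check the valuative criterion of properness. Let $A$ be a discrete valuation ring over $k$, with fraction field $K$. Suppose that $g,g'\in G(A)$ and $(a,b)\in H(K)$ satisfy $agb^{-1}=g'$. We must show that $(a,b)\in H(A)$.

Choose a closed embedding $G\subset\SL(N)$ over $\fp$. For a matrix $x$ over $K$, let $\|x\|$ be the largest absolute value of an entry. This norm is invariant under left and right multiplication by $\SL(N,A)$. Since $b=g'^{-1}ag$, we have $\|b\|=\|a\|$.

Decompose the space of matrices into weight spaces for conjugation by $\varphi\circ\mu$. The Levi component $\bar b$ is the weight zero component of $b$. The projection onto that component is a linear map with coefficients in $k$, so $\|\bar b\|\le\|b\|$. Finally $\bar b=\varphi(a)$, and the entries of $\varphi(a)$ are the $p$th powers of those of $a$. Therefore
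\[
\|a\|^p=\|\bar b\|\le\|b\|=\|a\| .
\]
Hence $\|a\|=\|b\|\le1$. As $H$ is closed in the space of pairs of matrices, $(a,b)\in H(A)$.
\end{proof}

In particular $\Y$ is separated, and it has a coarse space $Y$ by the Keel--Mori theorem \cite{KM}.

\subsection{Compactness}
Put $n=\dim G$.

\begin{lemma}\label{lem-nonzero}
Let $\widetilde X\to G$ be a finite surjection with $\widetilde X$ integral. Then $H^n_c(\widetilde X)\ne0$.
\end{lemma}

\begin{proof}
As a variety, $B\cong\mathbf G_m^s\times\Aff^t$ with $s+2t=n$. So $H^i_c(B)$ vanishes for $i<n$ and is a line for $i=n$. The torsor $q\colon G\to G/B$ is Zariski locally trivial over an irreducible base, so the sheaves $R^iq_!\ql$ are constant. Since $G/B$ is proper, the Leray spectral sequence gives $H^n_c(G)\cong H^n_c(B)\neq0$.

Let $G'$ be the normalization of $G$ in a finite normal extension of $k(G)$ containing $k(\widetilde X)$. Let $\Gamma$ be the automorphism group of this extension. The map $G'/\Gamma\to G$ is a universal homeomorphism, so $H^n_c(G)=H^n_c(G')^\Gamma$. As $G'\to G$ factors through $\widetilde X$, the map $H^n_c(G)\to H^n_c(\widetilde X)$ is injective.
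\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
A stack of finite type over $k$ with quasi-finite diagonal admits a finite surjection from a scheme \cite[Theorem 2.7]{EHKV}. Choose such a map $X\to\Y$. Replacing $X$ by the normalization of a dominant component, assume that $X$ is integral and normal. It is separated by \ref{prop-sep}.

Let $\widetilde X=X\times_\Y G$. The projection $q\colon\widetilde X\to X$ is a torsor under the smooth connected group $H$, so $\widetilde X$ is integral. The other projection $\widetilde X\to G$ is finite and surjective.

The sheaf $R^iq_!\ql$ is lisse with stalk $H^i_c(H)$. As a variety, $H\cong L\times\Aff^d$. Since $L$ is smooth and affine, $H^j_c(L)=0$ for $j<\dim L$. Hence $R^iq_!\ql=0$ for $i<\dim L+2d=n$. The Leray spectral sequence and \ref{lem-nonzero} give
\[
H^0_c(X,R^nq_!\ql)=H^n_c(\widetilde X)\neq0 .
\]
So a lisse sheaf on $X$ has a nonzero section with proper support. As $X$ is connected, this support is all of $X$. Thus $X$ is proper. The separated stack $\Y$ is the image of $X$, so it is proper too. Together with \ref{sec-zips}, this proves (a).

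The finite surjection $\widetilde X\to G$ has integral source and normal target. By the going-down theorem it is open, and every component of the preimage of $G_w$ dominates $G_w$. This proves (b).
\end{proof}

\section{Projectivity and its applications}\label{sec-projective}

\subsection{Limits in the affine closure of \texorpdfstring{$G/V$}{G/V}}
By Grosshans' theorem \cite{Gro}, the ring $k[G]^V$ of right $V$-invariant functions is finitely generated. The quasi-affine variety $G/V$ is open and dense in $Z=\Spec k[G]^V$. The left action of $G$ and the right action of $M$ extend to $Z$. Hence so does the action \eqref{eq-quotient} of $L$.

All limits below are taken in $Z$ as $t\to0$. The cone in the next lemma also appears in Wang's description of the monoid of a parabolic \cite{Wang}.

\begin{lemma}\label{lem-limit}
Let $\nu\in X_*(T)$ and $x\in(G/V)(k)$. If $\lim\nu(t)\cdot x$ exists, then there are $w\in W$ and rational numbers $c_\beta\ge0$ such that
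\[
(w-p\sigma)\nu=\sum_{\beta\in R_V}c_\beta\,\beta^\vee .
\]
\end{lemma}

\begin{proof}
Put $\nu'=p\sigma\nu$. Choose a Borel subgroup $B_1\supset T$ of $G$ whose roots are non-negative on $\nu$. Choose a Borel subgroup $B_2\supset T$ of $M$ whose roots are non-negative on $\nu'$. Then $B_2V$ is a Borel subgroup of $G$. By the Bruhat decomposition, $x=u_1zu_2V$ with $u_i\in R_u(B_i)$ and $z\in N_G(T)$. Let $w$ be the class of $z^{-1}$, and put $\eta=w\nu-\nu'$. Then
\[
\nu(t)\cdot x=\big(\nu(t)u_1\nu(t)^{-1}\big)\,z\,\eta(t)\,\big(\nu'(t)u_2\nu'(t)^{-1}\big)V .
\]
The two conjugates converge in $G$ and in $M$ respectively. Hence $\lim\eta(t)V$ exists.

Let $\chi\in X^*(T)$ satisfy $\langle\chi,\beta^\vee\rangle\ge0$ for all $\beta\in R_V$. Choose a Borel subgroup $B_3\supset T$ of $M$ whose coroots are non-negative on $\chi$. Then $\chi$ is the highest weight, relative to $B_3V$, of a representation of $G$. A matrix coefficient of a highest weight vector gives $f\in k[G]^V$ with $f|_T=\chi$. Since $f(\eta(t))=t^{\langle\chi,\eta\rangle}$ converges, $\langle\chi,\eta\rangle\ge0$. By duality of rational polyhedral cones, $\eta$ lies in the cone spanned by the $\beta^\vee$.
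\end{proof}

\subsection{The ample cone}

\begin{lemma}\label{lem-affine}
Suppose that $\omega(\lambda)$ is ample. Then $G/V$ is covered by affine open sets $(G/V)_f$, where $f$ is a section of $\omega(m\lambda)$ for some $m>0$.
\end{lemma}

\begin{proof}
Cover $Y$ by affine non-vanishing loci $Y_f$. Let $X\to\Y$ be a finite surjection from a scheme. Then $X_f$ is finite over $Y_f$, hence affine. So the $L$-torsor $X_f\times_\Y(G/V)$ is affine. It is finite and surjective over $(G/V)_f$, which is therefore affine by Chevalley's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-proj}\ref{item-ample}]
Assume \eqref{eq-ample}. Linearize the trivial bundle on $Z$ as in \ref{sec-bundles}. By the Hilbert--Mumford criterion \cite[\S2]{King}, a point $x$ is properly stable provided that $\langle\lambda,\nu\rangle<0$ for every nonzero cocharacter $\nu$ of $L$ for which $\lim\nu(t)\cdot x$ exists.

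Let $x\in G/V$ and let $\nu$ be such a cocharacter. After conjugating the pair $(x,\nu)$ by $L$, assume that $\nu\in X_*(T)$. In \ref{lem-limit} the $c_\beta$ are not all zero, because $\nu\ne0$. Thus
\[
\langle\lambda,\nu\rangle=-\sum_\beta c_\beta\big\langle\lambda,(p\sigma-w)^{-1}\beta^\vee\big\rangle<0 .
\]
So $G/V$ consists of properly stable points. It therefore has a quasi-projective geometric quotient $Y_0$, to which a power of $\omega(\lambda)$ descends as an ample bundle. The map $Y\to Y_0$ is bijective, and it is proper by \ref{th-main}. Hence it is finite, and $\omega(\lambda)$ is ample.

Conversely, assume that $\omega(\lambda)$ is ample, and fix $w$ and $\beta$. Choose an integer $c>0$ such that $\nu=-c(p\sigma-w)^{-1}\beta^\vee$ lies in $X_*(T)$. Let $z\in N_G(T)$ represent $w^{-1}$, and put $x=zV$. Then $\nu(t)\cdot x=z\beta^\vee(t^c)V$.

The homomorphism $\SL(2)\to G$ attached to $\beta$ induces a map $\Aff^2\setminus\{0\}\to G/V$ which sends $(t,0)$ to $\beta^\vee(t)V$. This map extends to $\Aff^2\to Z$, so $x_0=\lim\nu(t)\cdot x$ exists. The point $x_0$ is fixed by $\nu\neq0$. By \ref{prop-sep}, it does not lie in $G/V$.

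Choose $f$ as in \ref{lem-affine} with $f(x)\neq0$. Since $(G/V)_f$ is affine, it equals $Z_f$. Hence $f(x_0)=0$. But $f(\nu(t)\cdot x)=t^{-m\langle\lambda,\nu\rangle}f(x)$. So $\langle\lambda,\nu\rangle<0$, which is \eqref{eq-ample}.

The last assertion of \ref{item-ample} follows from \ref{sec-bundles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-proj}\ref{item-close}]
Assume that $\mu$ is orbitally $p$-close, and let $\lambda=(\mu,\cdot)$. For every root $\gamma$,
\[
\langle\lambda,\gamma^\vee\rangle=\tfrac12(\gamma^\vee,\gamma^\vee)\langle\gamma,\mu\rangle .
\]
In particular $\lambda\in X^*(L)$. Given $w$ and $\beta$, put $\gamma=\sigma^{-1}\beta$ and $\tau=\sigma^{-1}w$. Then $\langle\gamma,\mu\rangle>0$. Expanding a geometric series gives
\[
\big\langle\lambda,(p\sigma-w)^{-1}\beta^\vee\big\rangle=\frac{(\gamma^\vee,\gamma^\vee)}{2p}\sum_{i\ge0}p^{-i}\langle\tau^i\gamma,\mu\rangle .
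\]
For $i\ge1$ one has $\langle\tau^i\gamma,\mu\rangle\ge-(p-1)\langle\gamma,\mu\rangle$. The inequality is strict when $\tau^i=1$. Since $(p-1)\sum_{i\ge1}p^{-i}=1$, the sum is positive.

Now assume that $p\ge\mathsf h$. The stack $\Y$ depends on $\mu$ only through $P$ and $L$. So we may replace $\mu$ by a positive multiple of the sum of the fundamental coweights of the simple roots outside $L$. Roots have height at most $\mathsf h-1\le p-1$, so this cocharacter is orbitally $p$-close.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-proj}\ref{item-nonproj}]
Here $n\ge4$, $\sigma=1$ and $R_V=\{e_i-e_j:i<j\}$. If $w^s=1$, then $(p-w)^{-1}$ is a positive multiple of $\sum_{i=0}^{s-1}p^{s-1-i}w^i$.

Suppose that $\lambda$ satisfies \eqref{eq-ample}. Put $a_i=\lambda_i-\lambda_{i+1}$ and $a=\sum a_i$. Taking $w=1$ gives $a>0$. For $2\le i\le n-2$, take $\beta=e_i-e_{i+1}$ and $w=(i,n)(1,i+1)$. This gives $pa_i>a$. Next take $\beta=e_1-e_2$ and the cycle $1\mapsto n\mapsto2\mapsto1$. This gives $p^2a_1-pa+(a-a_1)>0$, that is $(p+1)a_1>a$. By symmetry $(p+1)a_{n-1}>a$. Adding these inequalities,
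\[
1>\frac{n-3}{p}+\frac{2}{p+1}>\frac{n-2}{p}.
\]
Hence $p>n-2$.
\end{proof}

\subsection{Application to projective varieties and Ogus' Principle}

\begin{proof}[Proof of Theorem \ref{th-var}]
Choose a representation $\Lambda$ of $L$, of dimension $m\ge2$, such that $L\to\mathrm{PGL}(\Lambda)$ is a closed immersion. Let $\PP$ be the space of lines in $\Hom(k^{m+d},\Lambda)$, and put $N=\dim\PP$. The surjective maps form an open set $\PP^\circ$ whose complement has codimension $d+1$. The scheme-theoretic stabilizers of $L$ on $\PP^\circ$ are trivial.

By \ref{prop-sep} and \ref{lem-affine}, all points of $G/V$ are properly stable for an ample $\omega(\lambda)$. By \cite[Proposition 2.18]{GIT}, all points of $(G/V)\times\PP$ are then properly stable for $\omega(c\lambda)\boxtimes\mathcal O(1)$ with $c\gg0$. So the geometric quotient $S$ of $(G/V)\times\PP$ by $L$ is a quasi-projective variety of dimension $d+N$. It is the image of a projective bundle over $\Y$, hence it is projective.

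Let $S^\circ$ be the image of $(G/V)\times\PP^\circ$. Over $S^\circ$ the action is proper and free, so the quotient map is an $L$-torsor \cite[Proposition 0.9]{GIT}. Thus $S^\circ$ is open in the projective bundle, and it is smooth over $\Y$. Its complement in $S$ has dimension $N-1$.

Embed $S$ in a projective space. Let $X$ be a connected component of the intersection of $S$ with $N$ general hypersurfaces of degree $d+1$. By Bertini's theorem, $X$ lies in $S^\circ$ and is smooth of dimension $d$. Moreover it is transversal to finitely many given smooth locally closed subvarieties of $S^\circ$. We take these to be the preimages of the strata of $\GZip$ and of $\Bru$.

The fibers of $S$ over the geometric quotient $Y_0$ of $G/V$ have dimension $N$. Containing a given irreducible variety of positive dimension imposes at least $d+2$ conditions on a hypersurface of degree $d+1$. Since $\dim Y_0=d$, each successive general hypersurface contains no positive-dimensional component of any fiber (cf.\ \cite[Lemma 3.1]{KV}). So $X\to\Y$ is quasi-finite. It is also proper and representable, hence finite. Both sides are smooth of dimension $d$, so it is flat, and therefore surjective. This proves \ref{item-flat}.

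Let $\Gamma$ be $E$ or $P\times Q$. Let $f\colon\widetilde X\to G$ be the $\Gamma$-equivariant map corresponding to $X\to[\Gamma\backslash G]$. The preimage of each $\Gamma$-orbit is smooth of the same codimension as the orbit, so $f$ is transversal to the orbits. If the stabilizers in $\Gamma$ are smooth, then by equivariance the image of $df$ also contains the tangent spaces of the orbits. In that case $f$ is smooth.

The stabilizers in $P\times Q$ are intersections of two parabolics, which are smooth. This proves \ref{item-bruhat}.

Finally let $\mu$ be regular, and let $z\in N_G(T)$. Since $d\varphi=0$, one has $\Lie E=\Lie P\times\Lie V$. So the stabilizer of $z$ in $E$ has Lie algebra $\Lie P\cap\Lie(zVz^{-1})$. As $L=T$, this is the Lie algebra of the smooth group $U\cap zVz^{-1}$, which embeds in the stabilizer. Hence the stabilizer is smooth. Every $E$-orbit meets $N_G(T)$, so \ref{item-regular} follows.
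\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ogus}]
As a function on $G$, the Hasse invariant is a matrix coefficient $g\mapsto\xi(r(g)v)$. Here $v$ spans a $Q$-stable line and $\xi$ spans a $P$-stable line of the dual. So it is the pullback of a section of a line bundle on $\Bru$. Both $X$ and $\GZip$ are smooth over $\Bru$. Hence
\[
\ord_x\zeta^*\Ha(G,\mu,r)=\ord_{\zeta(x)}\Ha(G,\mu,r)\qquad\text{for all }x\in X(k).
\]
The conjugate line position at $x$ depends only on $\zeta(x)$, and $\zeta$ is surjective. This gives the equivalence.

For $\mathrm{Sp}(2n)$ and $\mu=e_1$, the nonzero values of $|\langle\gamma,\mu\rangle|$ are $1$ on short roots and $2$ on long roots. So $\mu$ is orbitally $p$-close for all $p$. Also $d=2n-1$.
\end{proof}

\subsection{Application to Ekedahl--Oort strata}

\begin{proof}[Proof of Corollary \ref{cor-heavy}]
A based root datum with an automorphism of finite order defines a reductive group over every prime field. By \ref{sec-strata}, changing the prime does not change the closure order. So assume that $p\ge\mathsf h$. Then $Y$ is projective.

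The stratum $\Y_w$ is an $\Aff^d$-bundle over the classifying stack of a group whose reduced identity component is unipotent. Hence its cohomology is $\ql$, placed in degree zero. It is smooth of dimension $l(w)$. By Poincar\'e duality \cite{LO}, its compactly supported cohomology is $\ql(-l(w))$, placed in degree $2l(w)$. The same holds for its image $Y_w\subset Y$, because a stack with finite diagonal and its coarse space have the same compactly supported $\ql$-cohomology \cite[\S7.3]{Sun}.

Since $\pi$ is smooth and surjective, the $Y_w$ have the same closure relations as the zip strata. By excision, $H^{2i}(\overline{Y_w})$ has dimension $b_i$ and is pure of weight $2i$. For a proper variety, the kernel of $H^{2i}\to IH^{2i}$ is the part of weight less than $2i$ \cite[Theorem 2.1]{BE}. So for the irreducible projective variety $\overline{Y_w}$, this map is injective. By hard Lefschetz for intersection cohomology, the $(j-i)$th power of an ample class embeds $H^{2i}$ in $H^{2j}$ whenever $i\le j\le l(w)-i$.
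\end{proof}

\section{The crystalline obstruction}\label{sec-crystals}

\subsection{Notation}
\subsubsection{$F$-crystals}
Let $A$ be a localization of a smooth $k$-algebra which is a domain and has a $p$-basis. Let $\widetilde A$ be a $p$-adically complete flat lift of $A$, with a lift $\phi$ of Frobenius. An \emph{$F$-crystal} over $A$ is a finite projective $\widetilde A$-module $\M$ with an integrable, topologically quasi-nilpotent connection $\nabla$ and a horizontal isomorphism $\Phi\colon\phi^*\M[1/p]\to\M[1/p]$. This category is independent of the choices, is functorial in $A$, and globalizes to smooth varieties \cite[\S1]{BM}. The $p$-curvature of $\M/p$ is the $p$-linear map $\psi(\partial)=\nabla(\partial)^p-\nabla(\partial^p)$.

\subsubsection{The $F$-Zip of a crystal}\label{sec-zip-of-crystal}
Suppose that the Hodge slopes $i_1\le\dots\le i_N$ of $\M$ are the same at all points. Locally there are bases of $\phi^*\M$ and $\M$ in which $\Phi$ has matrix
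\[
D=\diag(p^{i_1},\dots,p^{i_N}).
\]
Indeed, all entries of $\Phi$ are divisible by $p^{i_1}$, and locally one of them is $p^{i_1}$ times a unit. Clear its row and column, and use induction.

It follows that the images mod $p$ of $\phi^*\M\cap p^i\Phi^{-1}(\M)$ and of $\M\cap p^{-i}\Phi(\phi^*\M)$ are horizontal direct summands. By Cartier descent, the first is the Frobenius pullback of a summand of $\M/p$. These summands form the Hodge filtration. The second images form the conjugate filtration. The maps $p^{-i}\Phi$ identify the graded pieces, so $\M/p$ is an $F$-Zip. The construction commutes with base change.

\subsubsection{Crystalline Zip period maps}\label{sec-crystalline}
Choose an embedding $G\subset\GL(N)$ over $\fp$, and tensors $(s_\alpha)$ over $\fp$ whose scheme-theoretic stabilizer is $G$. A $G$-Zip gives an $F$-Zip of rank $N$ with tensors. This functor is fully faithful on isomorphisms, since $I$, $I_P$ and $I_Q$ are recovered as torsors of frames respecting the tensors and the filtrations.

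A \emph{$G$-crystal} is an $F$-crystal $\M$ with constant Hodge slopes, together with horizontal $\Phi$-invariant tensors, such that $\M/p$ with its tensors comes from a $G$-Zip of type $\mu$. A Zip period map on a smooth variety is \emph{crystalline} if it arises from a $G$-crystal, for some choice of embedding and tensors.

For example, take a smooth proper family whose Hodge and crystalline cohomology are locally free and whose Hodge--de Rham spectral sequence degenerates. The $\GL(N)$-Zip period maps of its de Rham cohomology are crystalline, by Mazur's theorem \cite[Theorem 8.26]{BO}.

\subsection{Purely inseparable descent}
A \emph{test ring} is a field or a discrete valuation ring essentially of finite type over $k$.

\begin{lemma}\label{lem-descent}
Let $A$ be a test ring with fraction field $K$. Let $K'$ be a field with $K^{p^r}\subset K'\subset K$, and put $A'=A\cap K'$. Let $\M$ be an $F$-crystal over $A$.
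\begin{enumerate}
\item\label{item-ff} Pullback of $F$-crystals from $A'$ to $A$ is fully faithful.
\item\label{item-curv} If $r=1$, then $\M$ descends to $A'$ if and only if $\psi$ vanishes on $\Der(K/K')$.
\item\label{item-generic} The crystal $\M$ descends to $A'$ if and only if its generic fiber descends to $K'$.
\item\label{item-G} If $\M$ is a $G$-crystal and descends to $A'$, then it descends as a $G$-crystal.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $A$ is finite over $A^{p^r}$. So $A'$ is a test ring and $A$ is finite free over $A'$. Assume first that $r=1$.

If $[K:K']=p$, then $A=A'[x]$ for a unit $x$. For a valuation ring, take $x$ to be one plus a uniformizer if the extension is ramified, and a lift of a generator of the residue extension otherwise. In general, filter $K^p\subset K'\subset K$ by extensions of degree $p$. This gives a $p$-basis $x_1,\dots,x_n$ of $A$ consisting of units, and an integer $s$, such that
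\[
y_1=x_1^p,\ \dots,\ y_s=x_s^p,\ x_{s+1},\ \dots,\ x_n
\]
is a $p$-basis of $A'$. Lift this basis to $\widetilde A'$, and take $\widetilde A=\widetilde A'[x_1,\dots,x_s]/(x_i^p-y_i)$. For $i\le s$, put $\partial_i=x_i\,\partial/\partial x_i$ and $\partial_i'=y_i\,\partial/\partial y_i$. Then $\partial_i$ restricts to $p\partial_i'$ on $\widetilde A'$. Modulo $p$, the $\partial_i$ form a basis of $\Der(K/K')$ and satisfy $\partial_i^p=\partial_i$.

The inclusion $A'\to A$ and the $p$th power map $A\to A'$ compose to Frobenius in either order. On $F$-crystals up to isogeny, $\Phi$ identifies Frobenius pullback with the identity functor. So pullback from $A'$ to $A$ is an equivalence up to isogeny. Since $\widetilde A$ is faithfully flat over $\widetilde A'$, this gives \ref{item-ff}.

It also gives an $F$-crystal $\N$ over $A'$ such that
\[
\M[1/p]=\bigoplus_{c\in\{0,\dots,p-1\}^s}x^c\,\N[1/p].
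\]
The operator $\theta_i=\nabla(\partial_i)$ acts on $x^c\N$ as $c_i+p\nabla(\partial_i')$. Hence, as $j\to\infty$, the operators $\prod_{i\le s}\big(1-\theta_i^{(p-1)p^j}\big)$ converge to the projection onto $\N[1/p]$. So this projection preserves $\M$. The other projections are its conjugates by the units $x^c$, and they preserve $\M$ as well. Therefore
\[
\M=\M'\otimes_{\widetilde A'}\widetilde A,\qquad\text{where }\M'=\M\cap\N[1/p].
\]
The module $\M'$ is finite free over $\widetilde A'$. It is stable under the $\theta_i$, and under $\nabla(\partial/\partial x_i)$ for $i>s$. Quasi-nilpotence does not depend on the choice of a stable lattice. So $\M$ descends if and only if $\M'$ is stable under the operators $\nabla(\partial_i')=\theta_i/p$.

On $\M'$ the powers of $\theta_i$ tend to zero, so $\theta_i^{p-1}-1$ is bijective. Thus $\theta_i\M'\subset p\M'$ if and only if $(\theta_i^p-\theta_i)\M'\subset p\M'$. The latter says that $\psi(\partial_i)=0$. This proves \ref{item-curv}. The condition in \ref{item-curv} concerns only the generic fiber, which gives \ref{item-generic} for $r=1$.

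For general $r$, argue by induction along the tower $K\supset K'K^p\supset K'K^{p^2}\supset\cdots$. At each step, \ref{item-ff} for fields identifies the generic fiber of the descended crystal with the pullback of the given crystal over $K'$.

For \ref{item-G}, the tensors descend by \ref{item-ff}, and the Hodge slopes are unchanged. By the full faithfulness in \ref{sec-crystalline}, the $G$-Zip over $A$ acquires a descent datum relative to $A'$. It descends because $A$ is faithfully flat over $A'$.
\end{proof}

\subsection{Transversality forces descent}

\begin{lemma}\label{lem-lower}
Assume that the class of $\mu$ is defined over $\fp$. Let $K/k$ be a finitely generated field of transcendence degree $n$. Let $\M$ be a $G$-crystal over $K$ whose $G$-Zip lies in the open stratum. Then $\M$ descends to a subfield $K_1\supset K^p$ with $[K:K_1]\ge p^{\,n-\ab(G,\mu)}$.
\end{lemma}

\begin{proof}
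Let $\F\subset\Der(K)$ be the subspace of those $\partial$ for which $\nabla(\partial)$ preserves the Hodge filtration of $\M/p$. We claim that $\F$ is closed under brackets and $p$th powers, that it has codimension at most $\ab(G,\mu)$, and that $\psi$ vanishes on it. Granting this, Jacobson's correspondence gives $\F=\Der(K/K_1)$ with $[K:K_1]=p^{\dim\F}$, and \ref{lem-descent}\ref{item-curv} applies.

The claim may be checked after a finite separable extension of $K$. So assume that the $G$-Zip is standard (\ref{sec-strata}). Then $\M/p$ has a basis $e_1,\dots,e_N$ which splits both filtrations, with $e_b$ in degree $i_b$. In this basis the zip isomorphisms are identity matrices and the tensors are the constants $s_\alpha$. Lift the basis to $\M$.

Say that a matrix has degree $j$ if it is supported on the entries $(b,c)$ with $i_b-i_c=j$. Conjugation by $D$ multiplies such a matrix by $p^j$. A subscript $j$ will denote the component of degree $j$. As in \cite{GR}, Hodge degree $j$ corresponds to $\mu$-weight $-j$.

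By \ref{sec-zip-of-crystal}, the matrix of $\Phi$ is $gDh$ with $g,h\in\GL(N,\widetilde K)$. We first arrange that $g\equiv h\equiv1\bmod p$. The reduction of $h$ preserves the Hodge filtration, so it has a lift $h_1$ with only non-negative degrees. Replacing $(g,h)$ by $(gDh_1D^{-1},h_1^{-1}h)$, we get $h\equiv1$. The conditions on the conjugate filtration and the zip isomorphisms now say that $g-1$ has only negative degrees mod $p$. Choose $g_1\equiv g$ such that $g_1-1$ has only negative degrees. Replacing $(g,h)$ by $(gg_1^{-1},D^{-1}g_1Dh)$, we get $g\equiv h\equiv1$.

Write $\nabla=d+\Theta$ and $\phi^*\Theta=p\Theta'$. Modulo $p$, the matrix $\Theta'$ is closed and $C(\Theta')=\Theta$, where $C$ is the Cartier operator. Write $h=1+ph'$, and put $\Xi=h\Theta'h^{-1}-dh'\,h^{-1}$. Modulo $p$, the matrix $\Xi$ is also closed, and $C(\Xi)=\Theta$. The horizontality of $\Phi$ reads
\[
g^{-1}\Theta g+g^{-1}dg=pD\,\Xi\,D^{-1}=\sum_jp^{j+1}\Xi_j .
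\]
The left side is integral and congruent to $\Theta$ mod $p$. We compare degrees.
\begin{itemize}
\item For $j\ge0$, we get $\Theta_j\equiv0$.
\item For $j\le-2$, integrality gives $\Xi_j\equiv0$. Hence $\Theta_j\equiv C(\Xi_j)\equiv0$.
\item For $j=-1$, we get $\Theta_{-1}\equiv\Xi_{-1}$.
\end{itemize}
From now on work mod $p$. We have shown that $\Theta$ has degree $-1$, is closed, and is fixed by $C$. By Cartier's theorem, its entries have the form $dq_{bc}/q_{bc}$ with $q_{bc}\in K^\times$.

Thus $\F=\{\partial:\Theta(\partial)=0\}$ is the space of derivations killing all $q_{bc}$. It is closed under brackets and $p$th powers. For $\partial\in\F$ one has $\nabla(\partial)=\partial$ and $\nabla(\partial^p)=\partial^p$, so $\psi(\partial)=0$.

The tensors $s_\alpha$ are constant and horizontal, so every $\Theta(\partial)$ lies in $\g\otimes K$. Having degree $-1$, it lies in $\g_1\otimes K$. Since $\nabla$ is integrable and $d\Theta=0$, the matrices $\Theta(\partial)$ commute with each other. Hence $\Der(K)/\F$ embeds in $\g_1\otimes K$ as an abelian subspace. Abelian subspaces of a given dimension form a closed $k$-subscheme of a Grassmannian, which has a $k$-point if it has a $K$-point. So $\F$ has codimension at most $\ab(G,\mu)$.
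\end{proof}

\subsection{Degeneration obstructs descent}

\begin{lemma}\label{lem-upper}
Let $\M$ be a $G$-crystal on a smooth variety $X$, with Zip period map $\zeta$. Let $x_0,\dots,x_m$ be as in \ref{th-crys}\ref{item-chain}. Let $K\supset k(x_0)$ be a finitely generated field of transcendence degree $n$ over $k$. There is a constant $c$ with the following property. For all $r$ and all fields $K^{p^r}\subset K'\subset K$ to which $\M_K$ descends,
\[
[K:K']\le c\,p^{\,r(n-m)} .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$, use $[K:K^{p^r}]=p^{rn}$.

Let $m\geq1$. Choose a variety with function field $K$ which is proper over $\overline{\{x_0\}}$. Blow up the preimage of $\overline{\{x_1\}}$ and normalize. Some component of the exceptional divisor dominates $\overline{\{x_1\}}$. Its local ring $A$ is a test ring with fraction field $K$. The residue field $\kappa$ of $A$ contains $k(x_1)$ and has transcendence degree $n-1$.

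The closure of the stratum $\zeta(x_1)$ does not contain $\zeta(x_0)$. So it pulls back to a nonzero proper ideal $\mathfrak a$ of $A$.

Suppose that $\M_K$ descends to $K'$. By \ref{lem-descent}, the $G$-crystal $\M_A$ descends to $A'=A\cap K'$. So the map $\Spec A\to\GZip$ factors through $\Spec A'$, and $\mathfrak a$ is generated by an element of $A'$. Hence the ramification index $e$ of $A/A'$ is at most the length of $A/\mathfrak a$. This bound does not depend on $K'$.

The residue field $\kappa'$ of $A'$ contains $\kappa^{p^r}$, and $\M_\kappa$ descends to $\kappa'$. By induction, applied to $\kappa$ and $x_1,\dots,x_m$, we have $[\kappa:\kappa']\le c'p^{\,r(n-m)}$. Since $A$ is finite over $A'$, we have $[K:K']=e\,[\kappa:\kappa']$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-crys}]
In \ref{item-chain} we may replace $x_0$ by the generic point of $X$, which lies in the open stratum. Put $K=k(X)$ and $n=\dim X$.

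By \ref{lem-descent}\ref{item-G}, the crystal over $K_1$ given by \ref{lem-lower} again satisfies the hypotheses of \ref{lem-lower}. Iterating, we obtain fields $K_r\supset K^{p^r}$ to which $\M_K$ descends. Together with \ref{lem-upper}, this gives
\[
p^{\,r(n-\ab(G,\mu))}\le[K:K_r]\le c\,p^{\,r(n-m)}\qquad\text{for all }r .
\]
Hence $m\le\ab(G,\mu)$.

Now let $\zeta$ be open and surjective. If $\zeta(x)$ lies in the closure of the stratum $w$, then every neighborhood of $x$ meets $X_w$. So $x$ is a specialization of a point of $X_w$. Thus the chain of length $d$ in \ref{sec-strata} lifts to $X$. By \ref{item-chain}, $d\le\ab(G,\mu)\le\dim\g_1$. But $d$ is the total dimension of the positive weight spaces of $\mu$ in $\g$. So no weight exceeds $1$, and $\mu$ is minuscule.
\end{proof}

\end{document}
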